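\documentclass[12pt]{article}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemm}{Lemma}[section]
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\phin}{\phi_{\mathrm{nest}}}

\begin{document}
\title{The Price of Reproducibility in\\ False Discovery Rate Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many procedures that control the false discovery rate (FDR) are randomized,
and two runs on the same data can report different discoveries. Aggregating
the runs removes this variation but may also remove all discoveries. We
determine how much error control must be given up to avoid both problems.
Suppose a black-box procedure has FDR at most $q$, and at most $m$ hypotheses
can be selected on any given data set. We convert it into a procedure that
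makes a discovery at least as often and has at most $L$ nonempty outputs per
data set. If these outputs are nested, the best worst-case FDR is
$(1+o(1))(1-m^{-q/L})/(1-m^{-1/L})$ as $m\to\infty$, uniformly in $L$ and $q$.
For a single output this is asymptotic to $1-m^{-q}$. Without nesting there
is a sharp threshold: a level $q\le 1/2$ can be preserved asymptotically if
and only if $L\ge(1-o(1))\log_2 m$. The upper bounds come from explicit rules
with finite-sample guarantees under arbitrary dependence.
\end{abstract}

\section{Introduction}

Randomization has become a standard tool for controlling the false discovery
rate \citep{bh}. Model-X knockoffs \citep{candes} draw synthetic variables,
and mirror statistics \citep{dai} use a random split of the sample. The
reported discoveries then depend on the seed, and there may be a very large
number of possible reports for one data set.

Several remedies are available. \citet{dai} summarize repeated runs by
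inclusion rates and prove asymptotic FDR control under conditions on the
model. \citet{rb} average e-values over knockoff draws and apply the e-BH
procedure of \citet{wr}. \citet{iwr} show that this recipe is valid for every
FDR-controlling procedure. It can, however, return the empty set even though
every run made discoveries. Other work changes the form of the answer.
\citet{ramdas} studies an FDR for fractional reports such as selection
frequencies, while \citet{xr}, \citet{bose} and \citet{bai} gain power by
randomizing rules based on e-values.

This leaves a quantitative question. If the aggregated procedure may not
abstain more often than the original one, what is the smallest FDR that it
can guarantee, and how does this depend on the variation we tolerate in its
output? We measure variation by the number $L$ of nonempty answers that can
occur on a given data set. This is the multi-pseudodeterminism of
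\citet{goldreich}, and it is related to list replicability in learning theory
\citep{dixon,chase}. To our knowledge the trade-off between $L$ and the FDR
has not been formulated or determined before.

For nested lists we determine the whole trade-off, up to a factor tending to
one. The original level can be preserved exactly when $L$ is of larger order
than $\log m$. For unrestricted lists we obtain the same answer when
$L=o(\log m)$. They behave differently when $L$ is of order $\log m$, and the
loss disappears at $L\sim\log_2m$.

Section~\ref{sec:method} describes the setting and three aggregation rules.
Their guarantees and the matching lower bounds are stated in
Section~\ref{sec:theory} and evaluated numerically in Section~\ref{sec:num}.
Section~\ref{sec:ext} treats a minimum number of discoveries and other
variants. All proofs are collected in Appendix~\ref{app}.

\section{Randomized Selection and Short Lists}\label{sec:method}

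Hypotheses are indexed by positive integers, and $N$ is the unknown set of
true null hypotheses. A randomized \emph{base procedure} turns data $X$ into
a finite set $S$ of discoveries, with
\[
  \FDR(S)=\E\,\frac{|S\cap N|}{\max(1,|S|)} .
\]
Let $\pi=\Prob(S\ne\emptyset\mid X)$. When $\pi>0$, define
\[
  w_j=\E\Big[\frac{1\{j\in S\}}{|S|}\;\Big|\;X,\ S\neq\emptyset\Big].
\]
These are the inclusion rates of \citet{dai}, normalized to sum to one.
Writing $w(N)=\sum_{j\in N}w_j$, we have $\FDR(S)=\E[\pi\,w(N)]$.

We call $j$ a \emph{candidate} if $w_j>0$, and we let $m\ge2$ be a bound on
the number of candidates. In describing a rule we relabel the hypotheses so
that $w_1\ge w_2\ge\cdots$, breaking ties by the original index. The vector
$e^{(r)}$ has entries $1/r$ on $\{1,\ldots,r\}$ and zero elsewhere.
Logarithms are natural unless a base is shown, and $H_m=\sum_{j\le m}1/j$.

Each of our rules reports the empty set with probability $1-\pi$. Otherwise
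it draws one of the nonempty sets $R_1,\ldots,R_L$ with probabilities
$p_1,\ldots,p_L$. The sets and probabilities are functions of $w$. The output
$R$ has inclusion rates
\begin{equation}\label{eq:v}
  v_j=\sum_{i=1}^L p_i\,\frac{1\{j\in R_i\}}{|R_i|}.
\end{equation}
For nonnegative vectors define the \emph{overlap}
$O(v,y)=\sum_j\min(v_j,y_j)$. For every set $N$ and every $B\ge0$,
\begin{equation}\label{eq:cert}
  v(N)\le\sum_j\big(v_j-\min(v_j,Bw_j)\big)+Bw(N)=1-O(v,Bw)+Bw(N).
\end{equation}
Multiplying by $\pi$ and taking expectations gives, for constants $c\le1$ and
$B\ge 0$,
\begin{equation}\label{eq:basic}
  O(v,Bw)\ge c\ \text{ for all }w
  \quad\Longrightarrow\quad \FDR(R)\le1-c+B\,\FDR(S).
\end{equation}
Bounding the false discovery proportion simultaneously over all possible null
sets, as in (\ref{eq:cert}), is the idea of the e-closure principle
\citep{closure}. Our task is to obtain a large overlap with few sets.

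\subsection{FDR control with a single set}

Suppose $\FDR(S)\le q$. The numbers $\pi w_j$ are proportional to compound
e-values \citep{iwr}. With these e-values, e-BH at level $\alpha$ reports
$\{1,\ldots,r\}$ for the largest $r$ such that $\pi w_r\ge q/(\alpha r)$. If
$\pi=1$ and $\alpha=qH_m$, such an $r$ exists, because otherwise the $w_j$
would sum to less than one. The harmonic factor is familiar from \citet{by}.
For any smaller $\alpha$, the rates $w_j=1/(jH_m)$ give no discoveries.

This yields the bound $qH_m$ for $L=1$, which corresponds to $c=1$ in
(\ref{eq:basic}). The rules below use longer lists, and the first two also
allow $c<1$.

\subsection{FDR control with nested lists}\label{sec:nested}

The numbers $\nu_r=r(w_r-w_{r+1})$ form a probability distribution, and
$w=\sum_r\nu_re^{(r)}$. Drawing $r$ from $\nu$ and reporting
$\{1,\ldots,r\}$ therefore leaves the FDR unchanged, but it may need $m$
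different sets. The \emph{quantile rule} cuts $\nu$ into $L$ parts of equal
mass and replaces each part by one set. Put
\begin{equation}\label{eq:parq}
  \lambda=\frac{\log m}{L},\qquad z=e^{-q\lambda/(1-q)},\qquad
  c=z(1-\log z).
\end{equation}
Let $Q$ be the quantile function of $\nu$. Let $a_0$ be the smallest point in
the support of $\nu$, and let $a_i=Q(i/L)$ for $i\ge1$. For $i=1,\ldots,L$:
\begin{enumerate}
\item Compute $w^{(i)}=L\int_{(i-1)/L}^{i/L}e^{(Q(u))}\,du$ and
  $D_i=c+z\log(a_i/a_{i-1})$.
\item Take the largest $r_i\in\{a_{i-1},\ldots,a_i\}$ with
  $O(e^{(r_i)},D_iw^{(i)})\ge c$.
\item Set $R_i=\{1,\ldots,r_i\}$ and $p_i=D_i^{-1}/\sum_kD_k^{-1}$.
\end{enumerate}
We prove that step 2 always succeeds.

For long lists a second construction is more accurate. Let $L\ge7$ and put
\begin{equation}\label{eq:parg}
  n=L-6,\qquad \lambda=\frac{\log m}{n},\qquad s=e^{-\lambda q},\qquad
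  B=\frac{\lambda s}{1-e^{-\lambda}} .
\end{equation}
For $U,V\in(0,1)$ and $x>0$, let $\rho_U(x)$ be the smallest point of the
grid $\{e^{\lambda(i+U)}:i\in\mathbb Z\}$ that is at least $sx$. Define
\begin{equation}\label{eq:grid}
  u^{U,V}_j=B\,w_{\lceil\rho_U(j-V)\rceil},\qquad j\ge1 .
\end{equation}
Shifted geometric grids are a standard device in approximation algorithms;
see \citet{gk}. The vectors (\ref{eq:grid}) have total mass one only on
average over $U$ and $V$. The \emph{grid rule} splices two of them, chosen as
a function of $w$, to obtain mass exactly one. It then discards
non-candidates, sorts and renormalizes. The splice is specified in the proof
of Theorem~\ref{th:nested}.

\subsection{FDR control with unrestricted lists}

If the sets need not be nested, the vector (\ref{eq:v}) can take up to $2^L$
values. The \emph{digit rule} uses this freedom. Fix an integer $K\ge L$ with
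$2^K>m$. Write $w_j=\sum_{i\ge1}d_{ij}2^{-i}$ with $d_{ij}\in\{0,1\}$, taking
the nonterminating expansion for every candidate. Let $R_i=\{j:d_{ij}=1\}$.
Among $i=1,\ldots,K$, keep the $L$ indices with the largest values of
$2^{-i}|R_i|$, and draw one of them with probability proportional to this
value.

\section{Error Control and Optimality}\label{sec:theory}

\subsection{Assumptions}

Fix $q\in(0,1)$. We require two properties of the base procedure.
\begin{itemize}
\item[(A1)] \emph{Validity:} $\FDR(S)\le q$.
\item[(A2)] \emph{Bounded range:} for every value of $X$ there are at most
  $m$ candidates.
\end{itemize}
One may always take $m$ to be the total number of hypotheses, but that number
is otherwise unrestricted. There is no assumption on dependence. The setting
includes the merging of finitely many sets $S_1,\ldots,S_k$, each with FDR at
most $q$: regard them as part of $X$ and let $S$ be one of them chosen
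uniformly.

An \emph{$L$-list rule} is a measurable map from the conditional law of $S$
given $X$ to a conditional law for an output $R$, such that
\begin{itemize}
\item[(i)] $R$ contains only candidates;
\item[(ii)] $\Prob(R\ne\emptyset\mid X)\ge\Prob(S\ne\emptyset\mid X)$;
\item[(iii)] given $X$, the output has at most $L$ nonempty values.
\end{itemize}
The rule may depend on $m$ and $q$. It is \emph{nested} if the values in
(iii) always form a chain under inclusion. Define
\[
  \phi(m,L,q)=\inf_{L\text{-list rules}}\ \sup\ \FDR(R),
\]
where the supremum is over all null sets and all laws of $(X,S)$ satisfying
(A1) and (A2). Define $\phin(m,L,q)$ in the same way using nested rules, so
that $\phi\le\phin$. Finally, let
\[
  g_\lambda(q)=\frac{1-e^{-\lambda q}}{1-e^{-\lambda}} .
\]

\subsection{Upper bounds}

The guarantees hold for every $m$ and every sample size. We begin with nested
lists.

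\begin{theo}\label{th:nested}
Assume (A1) and (A2).
\begin{itemize}
\item[(a)] For every $L\ge1$, the quantile rule is a nested $L$-list rule and
\[
  \FDR(R)\le1-(1-q)\,m^{-q/((1-q)L)} .
\]
\item[(b)] For every $L\ge7$, the grid rule is a nested $L$-list rule and
\[
  \FDR(R)\le g_{(\log m)/(L-6)}(q).
\]
\end{itemize}
\end{theo}

For $L=1$, the bound in (a) is always below one, whereas $qH_m$ exceeds one
for large $m$. The relative excess over $q$ in both bounds decays like
$(\log m)/L$. Without nesting, the decay is eventually exponential in $L$, as
the choice $K=L$ in the next result shows.

\begin{theo}\label{th:digit}
Assume (A1) and (A2). For every integer $K\ge L$ with $2^K>m$, the digit rule
is an $L$-list rule and
\[
  \FDR(R)\le\frac KL\cdot\frac{q}{1-m2^{-K}} .
\]
\end{theo}

\subsection{Lower bounds}

Our rules use only the inclusion rates and $\pi$. The lower bounds apply to
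all rules, including those that use the entire conditional law of $S$.

\begin{theo}\label{th:lower}
Let $m\ge2$, $L\ge1$ and $q\in(0,1)$.
\begin{itemize}
\item[(a)] $\phi(m,L,q)\ge\max\{q,\ 1-e^{-qH_m/L}\}$.
\item[(b)] With $\kappa_m=(H_{m+1}-1)/\log(m+1)$,
\[
  \phin(m,L,q)\ge g_{\log(m+1)/L}(\kappa_mq).
\]
\item[(c)] If $q\le1/2$, then for every $\theta>0$,
\[
  \frac{\phi(m,L,q)}{q}\ge1+\frac{1-e^{-\theta}}2
  \Big(1-\frac{L(\log2+2\theta)+H_L}{H_m}\Big).
\]
\end{itemize}
\end{theo}

The difficult base procedures have inclusion rates roughly proportional to
$1/j$. They spread their mass evenly over about $\log m$ scales, and a short
list cannot follow all of these scales.

\subsection{The optimal trade-off}

Together, the bounds determine $\phin$ asymptotically over its whole range.

\begin{coro}\label{co:curve}
As $m\to\infty$, uniformly in $L\ge1$ and $q\in(0,1)$,
\[
  \phin(m,L,q)=(1+o(1))\,\frac{1-m^{-q/L}}{1-m^{-1/L}} .
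\]
If $L=o(\log m)$, then both $\phi(m,L,q)$ and $\phin(m,L,q)$ equal
$(1+o(1))(1-m^{-q/L})$, uniformly in $q$.
\end{coro}

For example, suppose a single set is to be reported at a fixed level
$\alpha$. The largest admissible level of the base procedure is then
asymptotic to $-\log(1-\alpha)/\log m$, compared with $\alpha/H_m$ for e-BH.
The bounds also show exactly when a short list costs nothing.

\begin{coro}\label{co:threshold}
Fix $q\in(0,1/2]$, and let $L=L_m$ and $m\to\infty$. Then
\[
  \phin(m,L_m,q)\to q\iff\frac{L_m}{\log m}\to\infty,
  \qquad
  \phi(m,L_m,q)\to q\iff\liminf\frac{L_m}{\log_2m}\ge1 .
\]
\end{coro}

\section{Numerical Results}\label{sec:num}

Table~\ref{tab} evaluates the bounds for $m=1000$ and $q=0.05$. The entries
come from the formulas in Section~\ref{sec:theory} and describe the worst
case; no simulation is involved.

\begin{table}[h]
\centering
\begin{tabular}{r|cc|cc}
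 & \multicolumn{2}{c|}{Nested lists} & \multicolumn{2}{c}{Unrestricted lists}\\
$L$ & lower & upper & lower & upper\\ \hline
1  & 0.312 & 0.340 & 0.312 & 0.340\\
2  & 0.170 & 0.208 & 0.170 & 0.208\\
5  & 0.083 & 0.117 & 0.072 & 0.117\\
10 & 0.063 & 0.084 & 0.050 & 0.075\\
15 & 0.057 & 0.071 & 0.050 & 0.052\\
30 & 0.052 & 0.058 & 0.050 & 0.051
\end{tabular}
\caption{\label{tab}\textit{Bounds on the best worst-case FDR for $m=1000$
and $q=0.05$. Lower bounds are rounded down and upper bounds are rounded up.}}
\end{table}

Insisting on one answer multiplies the worst-case FDR by more than six, and
the quantile rule is within ten percent of optimal there. A second answer
removes at least a third of this error rate. With fifteen answers, the digit
rule has a better guarantee than any nested rule can have.

\section{Extensions}\label{sec:ext}

Requirement (ii) asks only for some discovery. The quantile rule can also
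guarantee a minimum number of them. Suppose every nonempty value of $S$ has
at least $k$ elements, so that $w_j\le1/k$, and fix an integer $1\le a\le k$.
Replace $w_j$ by $w_j'=\min(w_j,w_a)/Z$, where the normalizing constant
satisfies $Z\ge1-(a-1)/k$. The vector $w'$ is constant on its first $a$
coordinates, so $a_0\ge a$ and every nonempty output has at least $a$
elements. Moreover $w'(N)\le w(N)/Z$ and
$\sum_i\log(a_i/a_{i-1})\le\log(m/a)$. Hence Theorem~\ref{th:nested}(a) holds
with $m/a$ in place of $m$ and $q'=q/(1-(a-1)/k)$ in place of $q$, both in
(\ref{eq:parq}) and in the bound, provided $q'<1$.

A dependence on $m/k$ cannot be avoided. If $k$ divides $m$, let $S$ be the
$i$th of $m/k$ consecutive blocks of size $k$ with probability
$1/(iH_{m/k})$. Then $w_j\le1/(jH_{m/k})$, and the proof of
Theorem~\ref{th:lower}(a) gives the lower bound $1-(m/k)^{-q/L}$.

The decision to abstain can be made deterministic as well. Fix $\pi_0\in(q,1]$
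and report a nonempty set exactly when $\pi\ge\pi_0$. Since
$1\{\pi\ge\pi_0\}\,w(N)\le\pi w(N)/\pi_0$, all upper bounds remain valid with
$q/\pi_0$ in place of $q$. For $L=1$ the output is then a function of the
data alone.

\section{Discussion}

We have determined the asymptotic cost of confining an arbitrary
FDR-controlling procedure to a nested list of any given length. For
unrestricted lists we have determined the cost when $L=o(\log m)$, and the
exact threshold at which it vanishes. We have not found the limit of $\phi$
when $L\sim\gamma\log_2m$ with $0<\gamma<1$. For $q\le1/2$, our bounds show
only that $\phi/q$ stays bounded away from one and is at most $1/\gamma+o(1)$.

The lower bounds concern rules that know nothing about the base procedure
beyond (A1), (A2) and the law of its output. A method that uses the structure
of a particular model may do better. The list is exactly reproducible when
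the inclusion rates are computed exactly or from a fixed collection of runs.
If they are estimated from fresh runs, the FDR bounds still hold, but the
list inherits the Monte Carlo variation. Finally, a set produced by the digit
rule may omit the hypotheses with the largest inclusion rates. We therefore
expect the nested rules to be the more useful ones in applications.

\appendix
\section{Proofs}\label{app}

The first lemma shows that step 2 of the quantile rule succeeds.

\begin{lemm}\label{le:chain}
Let $z\in(0,1]$ and $c=z(1-\log z)$, and let $1\le a\le b$ be integers.
Suppose that $y_1\ge y_2\ge\cdots\ge0$, that $y_1=\cdots=y_a$, and that
$\sum_{j\le b}y_j\ge c+z\log(b/a)$. Then $O(e^{(r)},y)\ge c$ for some
$r\in\{a,\ldots,b\}$.
\end{lemm}

\begin{proof}
The inequality $\log(x/z)\le x/z-1$ gives
\begin{equation}\label{eq:tangent}
  c-x\le z\log(1/x),\qquad x>0 .
\end{equation}
In particular $c\le1$. Suppose that $O(e^{(r)},y)<c$ for all
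$r\in\{a,\ldots,b\}$, and put $F(r)=\sum_{j\le r}y_j$. We show by induction
that $F(r)<c+z\log(r/a)$ for these $r$. At $r=b$ this contradicts the
hypothesis.

Let $r'$ be the number of $j\le r$ with $y_j\ge1/r$. Since $y$ is
nonincreasing,
\[
  \frac{r'}r+F(r)-F(r')=O(e^{(r)},y)<c\le1 .
\]
Thus $r'<r$. If $r'=0$, then $F(r)<c$. Otherwise $r'\ge a$, because the first
$a$ entries of $y$ are equal. The induction hypothesis and
(\ref{eq:tangent}) then give
\[
  F(r)<F(r')+c-\frac{r'}r<c+z\log\frac{r'}a+z\log\frac r{r'}
  =c+z\log\frac ra. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nested}(a)]
For $u\in((i-1)/L,i/L]$ we have $a_{i-1}\le Q(u)\le a_i$. Hence $w^{(i)}$ is
a nonincreasing probability vector that is constant on
$\{1,\ldots,a_{i-1}\}$ and vanishes beyond $a_i$. Lemma~\ref{le:chain},
applied to $y=D_iw^{(i)}$, shows that $r_i$ exists. The sets $R_i$ are nested,
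and they contain only candidates because $a_L$ is the number of candidates.

By (\ref{eq:cert}), $e^{(r_i)}(N)\le1-c+D_iw^{(i)}(N)$ for every $N$. We
average with weights $p_i$ and use $\sum_iw^{(i)}=Lw$ to get
\[
  v(N)\le1-c+\frac{L}{\sum_kD_k^{-1}}\,w(N).
\]
The harmonic mean of the $D_k$ is at most their arithmetic mean, which is
$c+(z/L)\log(a_L/a_0)\le c+z\lambda$. Multiplying by $\pi$ and taking
expectations,
\[
  \FDR(R)\le1-c+q(c+z\lambda).
\]
By (\ref{eq:parq}), $(1-q)c=(1-q)z+qz\lambda$. The right-hand side is
therefore $1-(1-q)z$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nested}(b)]
Use the parameters (\ref{eq:parg}). Put $y=Bw$ and
$c=1-g_\lambda(q)+Bq>0$. By (\ref{eq:basic}), it suffices to construct a
nonincreasing probability vector $v$, supported on the candidates, with at
most $L$ distinct positive values and $O(v,y)\ge c$. Indeed,
$v=\sum_rr(v_r-v_{r+1})e^{(r)}$ is then a mixture over at most $L$ nested
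sets.

\emph{Step 1: averaging over grids.}
Write $|u|=\sum_ju_j$ and $W(x)=w_{\lceil x\rceil}$ for $x>0$. The function
$W$ is nonincreasing and has integral one. Let $U,V$ be independent and
uniform on $(0,1)$. For fixed $x$, the point $\rho_U(x)$ has the law of
$sxe^Z$, with $Z$ uniform on $(0,\lambda)$. Therefore
\[
  \E|u^{U,V}|=B\,\E\int_0^\infty W(sxe^Z)\,dx=\frac Bs\,\E e^{-Z}=1 .
\]
Since $\min\{W(sxe^Z),W(x)\}=W(x\max\{1,se^Z\})$, we also have
\[
  \E\,O(u^{U,V},y)=B\,\E\min\{1,e^{-Z}/s\}
  =Bq+\frac{B}{\lambda s}(s-e^{-\lambda})=c .
\]
All vectors $u^{U,V}$ vanish beyond $M=\lceil m/s\rceil+1$, and their entries
lie in $\{0,y_1,\ldots,y_m\}$. So there are finitely many of them, and
$(1,c)$ lies in the convex hull of the planar points
$(|u^{U,V}|,O(u^{U,V},y))$. The highest point of this hull with first
coordinate $1$ is a convex combination of two of these points. We obtain grid
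vectors $u,u'$ and $p\in[0,1]$ with
\[
  p|u|+(1-p)|u'|=1,\qquad p\,O(u,y)+(1-p)\,O(u',y)\ge c .
\]

\emph{Step 2: splicing.}
If $|u|=|u'|$, let $\tilde u$ be the one with larger overlap. Otherwise put
\[
  d_j=u_j-u'_j,\qquad b_j=\min(u_j,y_j)-\min(u'_j,y_j),\qquad
  \beta=\frac{\sum_jb_j}{\sum_jd_j}.
\]
The numbers $b_j-\beta d_j$, $j\le M$, sum to zero. Arrange them on a circle
and start just after a minimum of their partial sums. All cyclic partial sums
from this starting point are nonnegative.

Following this cyclic order, raise coefficients $t_j$ continuously from $0$
to $1$, one coordinate at a time. Throughout the process
$\sum_jt_j(b_j-\beta d_j)\ge0$. By continuity we can stop at the first moment
when $\sum_jt_jd_j=p\sum_jd_j$, and then $\sum_jt_jb_j\ge p\sum_jb_j$. Let
$\tilde u_j=t_ju_j+(1-t_j)u'_j$. We have $|\tilde u|=1$, and concavity of
$x\mapsto\min(x,y_j)$ gives
\[
  O(\tilde u,y)\ge O(u',y)+\sum_jt_jb_j\ge c .
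\]
Apart from at most one coordinate, $\{1,\ldots,M\}$ splits into at most three
intervals, on each of which $\tilde u$ agrees with one grid vector.

\emph{Step 3: counting values.}
Let $k_U(x)$ be the number of points of the $U$-grid in $(1,\rho_U(x)]$,
truncated at $n$. This function is nondecreasing in $x$. It also satisfies
$k_U(x)\le k_{U'}(x)+1$ for all $U,U'$. For $sx\le1$ this holds because both
counts are $0$ or $1$. For $sx>1$ the untruncated count is one plus the
number of grid points in $(1,sx)$, which varies by at most one with the shift.

The interval $(1,m]$ contains exactly $n$ grid points. If $u^{U,V}_j>0$, then
$\rho_U(j-V)\le m$. So, for a given $U$, the label $k_U(j-V)$ determines this
positive entry; label $0$ gives the value $y_1$.

Suppose the labels on the $i$th interval from Step 2 run from $f_i$ to $l_i$.
The two properties above give $l_i\le f_{i+1}+1$. With at most three
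intervals, $\sum_i(l_i-f_i+1)\le n+5$. Including the exceptional coordinate,
$\tilde u$ has at most $n+6=L$ distinct positive values.

\emph{Step 4: normalizing.}
Set the entries of $\tilde u$ at non-candidates to zero. This does not change
the overlap. Next sort the entries in nonincreasing order. This cannot
decrease the overlap, since $y$ is nonincreasing and
\begin{equation}\label{eq:rearr}
  O(u,y)=\int_0^\infty\#\{j:u_j>\tau,\ y_j>\tau\}\,d\tau .
\end{equation}
The resulting vector has mass in $[c,1]$. Dividing by its mass gives the
required $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:digit}]
Truncating after $K$ digits lowers each positive $w_j$ by at most $2^{-K}$.
Hence $\sum_{i\le K}2^{-i}|R_i|\ge1-m2^{-K}$. The $L$ retained terms have sum
$Z\ge(L/K)(1-m2^{-K})$, and empty sets receive probability zero. By
(\ref{eq:v}), $v_j$ is $Z^{-1}$ times the sum of $d_{ij}2^{-i}$ over the
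retained $i$. Thus $v_j\le w_j/Z$, and (\ref{eq:basic}) applies with $c=1$
and $B=1/Z$.
\end{proof}

The next lemma turns fractional choices of null hypotheses into testing
problems.

\begin{lemm}\label{le:realize}
Let $w$ be a probability vector on $\{1,\ldots,m\}$. Suppose that for every
$v$ of the form (\ref{eq:v}), with $R_i\subseteq\{1,\ldots,m\}$, there is
$a\in[0,1]^m$ such that $a\cdot w\le q$ and $a\cdot v\ge\gamma$. Then
$\phi(m,L,q)\ge\gamma$. If this is assumed only for nested sets $R_i$, then
$\phin(m,L,q)\ge\gamma$.
\end{lemm}

\begin{proof}
Fix a rule and $\varepsilon\in(0,1)$. Take $k$ disjoint blocks of $m$
hypotheses, and let $X$ be uniform on $\{1,\ldots,k\}$. Given $X=x$, let $S$
consist of the $j$th hypothesis of block $x$ with probability $w_j$. Then
(A2) holds. By (i) and (ii), the rule reports a nonempty subset of block $x$.
Let $v^x$ be its inclusion rates, and let $a^x$ be the vector provided by the
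assumption.

Put the $j$th hypothesis of block $x$ into $N$ with probability
$(1-\varepsilon)a^x_j$, independently over all $j$ and $x$. As functions of
$N$, both $\FDR(S)$ and $\FDR(R)$ are averages of $k$ independent variables
in $[0,1]$. Their means are at most $(1-\varepsilon)q$ and at least
$(1-\varepsilon)\gamma$, respectively. By Chebyshev's inequality, for large
$k$ there is a fixed set $N$ with $\FDR(S)\le q$ and
$\FDR(R)\ge(1-\varepsilon)\gamma-\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
In each part we verify the assumption of Lemma~\ref{le:realize}.

(a) The constant vector $a_j=q$ gives $\phi\ge q$. For the other bound, take
$w_j=1/(jH_m)$ and $\mu=e^{-qH_m/L}$. Write $R_i=\{j_1<\cdots<j_r\}$. Let
$a^{(i)}_{j_k}$ be the length of $(k-1,k]\cap(\mu r,r]$, and let $a^{(i)}$
vanish outside $R_i$. Its average over $R_i$ is $1-\mu$. Since $j_k\ge k$,
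\[
  a^{(i)}\cdot w\le\frac1{H_m}\int_{\mu r}^r\frac{dx}x=\frac qL .
\]
The coordinatewise maximum $a=\max_ia^{(i)}$ has $a\cdot w\le q$ and
$a\cdot v\ge1-\mu$.

(b) Take $w_j=1/((j+1)H)$ with $H=H_{m+1}-1$. By linear programming duality,
\[
  \max\{a\cdot v:a\in[0,1]^m,\ a\cdot w\le q\}
  =\min_{B\ge0}\{Bq+1-O(v,Bw)\}.
\]
By (\ref{eq:rearr}), sorting $v$ in nonincreasing order cannot increase this
quantity. A nested list gives at most $L$ distinct positive values of $v$. We
may therefore assume that there are integers $0=r_0\le\cdots\le r_L\le m$
such that $v$ is constant on each $(r_{i-1},r_i]$ and zero beyond $r_L$.

Put $\lambda=\log(m+1)/L$ and $\gamma=g_\lambda(\kappa_mq)$. Since
$\kappa_m<1$, we have $\gamma\in(0,1)$. Let $a_j$ be the length of the
intersection of $(j-1,j]$ with
\[
  \bigcup_{i=1}^L\big(r_i-\gamma(r_i-r_{i-1}),\,r_i\big].
\]
Then $a\cdot v=\gamma$. Set $\ell_i=\log\{(r_i+1)/(r_{i-1}+1)\}$, so that
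$\sum_i\ell_i\le L\lambda$. Using $w_j\le1/((x+1)H)$ for $x\in(j-1,j]$, we get
\[
  a\cdot w\le-\frac1H\sum_{i=1}^L\log(1-\gamma+\gamma e^{-\ell_i})
  \le-\frac LH\log(1-\gamma+\gamma e^{-\lambda})
  =\frac{L\lambda\kappa_mq}{H}=q .
\]
The second inequality holds because
$\ell\mapsto-\log(1-\gamma+\gamma e^{-\ell})$ is increasing and concave.

(c) Take $w_j=1/(jH_m)$ again. Drop the sets with $p_i=0$, and order the
others so that the heights $h_i=p_i/|R_i|$ are nondecreasing. Let
$T_i=h_1+\cdots+h_i$ and $T_0=0$.

Every positive $v_j$ lies in one of the intervals $[T_i/2,T_i]$. To see this,
choose $i$ with $T_{i-1}<v_j\le T_i$. The number $v_j$ is a sum of heights
with distinct indices, and one of these indices must be at least $i$. Hence
$v_j\ge\max(T_{i-1},h_i)\ge T_i/2$.

Let $C_i=\{j:e^{-\theta}T_i/2\le w_j\le e^\theta T_i\}$. If $C_i$ is
nonempty, it is an interval of integers whose endpoints have ratio at most
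$2e^{2\theta}$. Without its smallest element it has $w$-mass at most
$(\log2+2\theta)/H_m$. The smallest elements form a set of at most $L$
indices, which has $w$-mass at most $H_L/H_m$. For $j$ outside all the $C_i$
we have $|v_j-w_j|\ge(1-e^{-\theta})w_j$. Consequently
\[
  \tau:=\frac12\sum_j|v_j-w_j|\ge\frac{1-e^{-\theta}}2
  \Big(1-\frac{L(\log2+2\theta)+H_L}{H_m}\Big).
\]
Let $A=\{j:v_j>w_j\}$, so that $v(A)-w(A)=\tau$, and put
$a_j=q\,(1+1\{j\in A\}-w(A))$. These numbers lie in $[0,1]$ because
$q\le1/2$. They satisfy $a\cdot w=q$ and $a\cdot v=q(1+\tau)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:curve}]
Put $\lambda=(\log m)/L$. For $\eta\ge1$ we have
$1-e^{-x}\le1-e^{-\eta x}\le\eta(1-e^{-x})$, and hence
\begin{equation}\label{eq:scale}
  \eta^{-1}g_\lambda(q)\le g_{\eta\lambda}(q)\le\eta\,g_\lambda(q).
\end{equation}
Each $g_\lambda$ is concave and vanishes at zero, and $\kappa_m\to1$.
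Theorem~\ref{th:lower}(b) and (\ref{eq:scale}) therefore give
$\phin\ge(1-o(1))g_\lambda(q)$, uniformly in $L$ and $q$.

If $L\ge\sqrt{\log m}$, the matching upper bound follows from
Theorem~\ref{th:nested}(b) and (\ref{eq:scale}) with $\eta=L/(L-6)$.

For the remaining $L$ we have $\lambda\to\infty$. Convexity gives
$(1-q)e^{-q\lambda/(1-q)}+q\ge e^{-q\lambda}$. Thus
Theorem~\ref{th:nested}(a) implies
\[
  \phin\le\min\{1,\ q+1-e^{-q\lambda}\}.
\]
If $q\le\lambda^{-1/2}$, then $q/(1-e^{-q\lambda})\le q+1/\lambda\to0$. If
$q>\lambda^{-1/2}$, then $1-e^{-q\lambda}\to1$. In both cases
$\phin\le(1+o(1))(1-e^{-q\lambda})$, and $1-e^{-q\lambda}\le g_\lambda(q)$.

The last argument applies whenever $L=o(\log m)$. Together with
$\phin\ge\phi\ge1-e^{-q\lambda}$, which follows from
Theorem~\ref{th:lower}(a), it proves the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:threshold}]
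For fixed $q$, the function $\lambda\mapsto g_\lambda(q)$ is continuous and
exceeds $q$ on $(0,\infty)$. It tends to $q$ at zero and to $1$ at infinity.
The first equivalence now follows from Corollary~\ref{co:curve}.

If $\liminf L_m/\log_2m\ge1$, apply Theorem~\ref{th:digit} with
$K=\max\{L_m,\lceil\log_2m+\sqrt{\log m}\,\rceil\}$. Then $K/L_m\to1$ and
$m2^{-K}\to0$. Since $\phi\ge q$, we obtain $\phi\to q$.

Otherwise $L_m\le(1-\varepsilon)\log_2m$ along a subsequence, for some
$\varepsilon\in(0,1)$. Apply Theorem~\ref{th:lower}(c) with
$\theta=(\varepsilon\log2)/2$. Because $H_{L_m}/H_m\to0$, the expression in
parentheses there is at least $\varepsilon^2-o(1)$. Hence $\phi/q$ stays
bounded away from one along this subsequence.
\end{proof}

\end{document}
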